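\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\hA}{\widehat A}

\title{A short count of the perfect matchings in random lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected loopless $d$-regular multigraph, $d\ge3$, and let
$X_G$ count the perfect matchings in a random $n$-lift of $G$. Greenhill,
Janson and Ruci\'nski determined $\E X_G$ asymptotically. We give a short,
elementary proof of their formula. One inequality bounds every term of the
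exact sum for $\E X_G$ by a Gaussian, and a spanning tree supplies
coordinates in which the sum is a Riemann sum.

As a supplement, the same inequality yields the second moment and the
limiting distribution of $X_G$ for every such $G$, as those authors
conjectured.
\end{abstract}

\section{Introduction}

Fix a connected $d$-regular multigraph $G$ without loops, where $d\ge3$.
To form its random $n$-lift $L_n(G)$, take disjoint $n$-sets $V_v$, one for
each vertex $v$. For each edge $e=uv$, independently, join $V_u$ to $V_v$
by a uniformly random perfect matching, the \emph{fiber} over $e$. We write
$X_G$ for the number of perfect matchings of $L_n(G)$.

The model is due to Amit and Linial~\cite{AL}, and Linial and
Rozenman~\cite{LR} settled when a random lift is likely to have a perfect
matching. Greenhill, Janson and Ruci\'nski~\cite[Theorem~3.6]{GJR} then
found an asymptotic formula for $\E X_G$. Their proof starts from an exact
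sum over a lattice. They expand all terms by Stirling's formula, maximise
the exponent by Lagrange multipliers and a boundary analysis, and apply a
general Laplace summation theorem which they prove for the purpose. The
covolume of the lattice comes from McMullen's duality theorem~\cite{McM}
and a count of solutions to congruences modulo~$1$.

Later work in this direction also uses Laplace summation. Nir and
P\'erez-Gim\'enez~\cite{NP} deduced from the summation theorem
of~\cite{GJR} a version for bipartite constraint graphs that is phrased in
terms of counting maximal forests. Mori and Tanaka~\cite{MT} expressed the
constant factor for random covers of factor graphs through a zeta function,
under hypotheses on the minima of the Bethe free energy.

Sections~\ref{sec:bound} and~\ref{sec:first} contain a complete new proof
of the formula for $\E X_G$, which is Theorem~\ref{thm:main} below. From
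\cite{GJR} we keep only the exact sum. The main point is that its terms
decrease at a Gaussian rate along every ray from the centre, right up to
the boundary (Lemma~\ref{lem:bound}). So there is no optimisation problem,
the sum need not be split into ranges, and Stirling's formula is used only
at the centre. Solving the constraints along a spanning tree
(Lemma~\ref{lem:tree}) replaces the lattice theory, and dominated
convergence finishes the proof.

Both lemmas use familiar devices. The first is a quantitative form of the
usual derivative test for Schur-concavity, and is related to Vontobel's
theorem that the Bethe entropy of the permanent is concave~\cite{V}. The
second uses the standard basis of an incidence matrix given by a spanning
tree.

Sections~\ref{sec:second} and~\ref{sec:cycles} are not needed for
Theorem~\ref{thm:main}. In~\cite{GJR} the second moment and limit law of
$X_G$ were obtained by computer algebra for two cubic multigraphs, and the
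limit law was conjectured in general. We derive both for every $G$.

\section{Notation and a Gaussian bound}\label{sec:bound}

Let $G$ have $g$ vertices and $h=dg/2$ edges, and let $E_v$ be the set of
edges at $v$. For a vector $\ell$ indexed by the edges, $\ell_v$ is its
restriction to $E_v$. The adjacency matrix $A$ and the $g\times h$
incidence matrix $\hA$ satisfy $\hA\hA^T=A+dI$. We write $\one$ for an
all-ones vector and $|\cdot|$ for the Euclidean norm, and put
\[
 \kappa=\frac{d(d-2)}{d-1},\qquad
 \beta=\left(\frac{(d-1)^{d-1}}{d^{d-2}}\right)^{1/2}.
\]

For $x\in[0,n]^d$ with $\sum_i x_i=n$, define the \emph{vertex weight}
\[
 \omega_n(x)=\frac{n!}{\prod_i x_i!}\,\prod_i\binom{n}{x_i}^{-1/2}
 =n!^{1-d/2}\exp\Bigl(\frac12\sum_i F(x_i)\Bigr),
\]
where $t!=\Gamma(t+1)$ and $F(t)=\ln (n-t)!-\ln t!$. By Stirling's formula,
\begin{equation}\label{eq:centre}
 \omega_n^*:=\omega_n\bigl(\tfrac nd\one\bigr)
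 \sim(2\pi n)^{(2-d)/4}(d-1)^{d/4}\beta^n .
\end{equation}

\begin{lemma}\label{lem:bound}
Write $x=\frac nd\one+\sqrt n\,y$. Then, for all $n\ge1$ and all $x$ as above,
\[
 \omega_n(x)\le\omega_n^*\,e^{-|y|^2/144}.
\]
Moreover, $\omega_n(x)\sim\omega_n^*\,e^{-\kappa|y|^2/4}$ as $n\to\infty$,
uniformly for bounded $y$.
\end{lemma}

\begin{proof}
The standard series for $(\ln\Gamma)''$ gives
\[
 F''(t)=\sum_{j\ge1}\Bigl(\frac1{(n-t+j)^2}-\frac1{(t+j)^2}\Bigr).
\]
Hence $nF''(t)\to\frac d{d-1}-d=-\kappa$ when $n\to\infty$ and $t/n\to1/d$.
Since $\sum_i y_i=0$, the second assertion follows from Taylor's theorem.

Differentiating the series gives a sum of positive terms, and those with
$j\le n$ show that $F'''\ge 4n/(2n)^3=1/(2n^2)$ on $[0,n]$. Also
$F'(t)=F'(n-t)$. Thus $F'(t)-(t-n/2)^2/(4n^2)$ is convex and symmetric
about $n/2$, so it is a nondecreasing function of $|t-n/2|$. For
$0\le b\le a$ with $a+b\le n$ we have
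$(b-n/2)^2-(a-n/2)^2=(a-b)(n-a-b)\ge0$, and therefore
\begin{equation}\label{eq:pair}
 F'(b)-F'(a)\ge\frac{(a-b)(n-a-b)}{4n^2}.
\end{equation}

Now follow the ray $x(s)=\frac nd\one+s\sqrt n\,y$, $0\le s\le1$. For
$i\ne j$ we have $x_i+x_j\le n$, and so
$n-x_i(s)-x_j(s)\ge(1-s)(n-2n/d)\ge(1-s)n/3$.
Using $\sum_i y_i=0$ and \eqref{eq:pair}, we get
\begin{align*}
 \frac{\mathrm d}{\mathrm ds}\sum_iF(x_i(s))
 &=\frac{\sqrt n}{d}\sum_{i<j}(y_i-y_j)\bigl(F'(x_i(s))-F'(x_j(s))\bigr)\\
 &\le-\frac{s(1-s)}{12d}\sum_{i<j}(y_i-y_j)^2
 =-\frac{s(1-s)}{12}\,|y|^2 .
\end{align*}
The right side integrates to $-|y|^2/72$ over $[0,1]$, which proves the bound.
\end{proof}

\section{Expected number of perfect matchings}\label{sec:first}

If $gn$ is odd then $X_G=0$. From now on $n\to\infty$ with $gn$ even; this
includes every $n$ considered in~\cite{GJR}.

Label each vertex of each $V_v$ by an edge in $E_v$, meaning the fiber it
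is to use. The labelling describes a perfect matching of $L_n(G)$,
necessarily unique, exactly when the fiber over each $e=uv$ matches the
vertices labelled $e$ in $V_u$ onto those in $V_v$. The two sets must have
the same size $\ell_e$, and then this has probability
$\binom n{\ell_e}^{-1}$. There are $n!/\prod_{e\in E_v}\ell_e!$ labellings
of $V_v$ with these sizes. Sharing each probability equally between the two
ends of its edge, we obtain
\begin{equation}\label{eq:exact}
 \E X_G=\sum_{\ell}\tau(\ell),\qquad \tau(\ell):=\prod_v\omega_n(\ell_v),
\end{equation}
where $\ell$ runs over the nonnegative integer solutions of
$\hA\ell=n\one$.

To treat all graphs together, let $A'$ be $A$ without its last row and
column, and define $B$, $m$ and $q$ as follows.
\[
\begin{array}{l|c|c|c|c}
 & B & m\text{ (rows of $B$)} & q & BB^T\\ \hline
 G\text{ non-bipartite} & \hA & g & 2 & A+dI\\
 G\text{ bipartite} & \hA\text{ without its last row} & g-1 & 1 & A'+dI
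\end{array}
\]
Put $r=h-m$. The systems $\hA\ell=n\one$ and $B\ell=n\one$ are equivalent.
Indeed, in the bipartite case the two vertex classes have equal size, and
the equations of either class add up to $\sum_e\ell_e=gn/2$.

\begin{lemma}\label{lem:tree}
For a suitable order of the edges, there is an $m\times r$ matrix $C$,
independent of $n$, such that the integer solutions of $\hA\ell=n\one$ are
exactly
\[
 \ell=\tfrac nd\one+(-Cz,z),\qquad z\in\Z^r-\tfrac nd\one .
\]
It satisfies $\det(I+C^TC)=\det(BB^T)/q^2$.
\end{lemma}

\begin{proof}
Take a spanning tree of $G$ and, if $G$ is non-bipartite, add an edge that
closes an odd cycle. List these $m$ edges first and split $B=(B_0\ B_1)$
accordingly. Expand $\det B_0$ repeatedly along the row of a leaf. In the
bipartite case this exhausts the matrix. Otherwise it leaves the incidence
matrix of an odd cycle, whose determinant is $\pm2$. So $|\det B_0|=q$.

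It follows that $B_0\Z^m$ contains $n\one$ and all columns of $B_1$. This
is clear if $q=1$. If $q=2$, then $B_0\Z^m$ has index $2$ in $\Z^m$ and
consists of vectors with even coordinate sum, so it contains all such
vectors. Thus $C=B_0^{-1}B_1$ and $B_0^{-1}n\one$ are integral.

The real solutions of $B\ell=n\one$ are $(B_0^{-1}n\one-Cu,\,u)$ with
$u\in\R^r$, and such a solution is integral exactly when $u$ is. Subtracting
the real solution $\frac nd\one$ gives the first claim. The second follows
from $BB^T=B_0(I+CC^T)B_0^T$ and $\det(I+CC^T)=\det(I+C^TC)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.6]{GJR}}]\label{thm:main}
Let $G$ be a connected loopless $d$-regular multigraph with $d\ge3$.
If $G$ is non-bipartite, then
\[
 \E X_G\sim\frac{2(d-1)^{dg/4}}{\sqrt{\det(A+dI)}}
 \left(\frac{d-1}{d(d-2)}\right)^{dg/4-g/2}
 \left(\frac{(d-1)^{d-1}}{d^{d-2}}\right)^{gn/2}.
\]
If $G$ is bipartite, then
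\[
 \E X_G\sim\frac{(d-1)^{dg/4}\sqrt{2\pi n}}{\sqrt{\det(A'+dI)}}
 \left(\frac{d-1}{d(d-2)}\right)^{dg/4-g/2+1/2}
 \left(\frac{(d-1)^{d-1}}{d^{d-2}}\right)^{gn/2}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tree}, the integer solutions are
$\ell=\frac nd\one+\sqrt n\,y$ with $y=(-Ct,t)$, where $t$ runs over a
translate of the grid $n^{-1/2}\Z^r$. On the grid cube with lowest corner
$t$, let $f_n$ take the value $\tau(\ell)/(\omega_n^*)^g$, or $0$ if $\ell$
has a negative entry. Then \eqref{eq:exact} reads
\[
 \E X_G=(\omega_n^*)^g\,n^{r/2}\int_{\R^r}f_n .
\]
Apply Lemma~\ref{lem:bound} at each vertex. As $\sum_v|y_v|^2=2|y|^2$ and
$|y|^2=t^T(I+C^TC)t\ge|t|^2$, we find for every $t\in\R^r$ that
\[
 f_n(t)\le e^{-\max(|t|-\sqrt r,\,0)^2/72},\qquad
 f_n(t)\to e^{-\kappa\,t^T(I+C^TC)t/2}.
\]
By dominated convergence and Lemma~\ref{lem:tree},
$\int f_n\to q\,(2\pi/\kappa)^{r/2}\det(BB^T)^{-1/2}$. With
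\eqref{eq:centre}, this gives
\[
 \E X_G\sim\frac{q\,(d-1)^{h/2}}{\sqrt{\det(BB^T)}}\;
 \kappa^{-(h-m)/2}\,(2\pi n)^{(g-m)/2}\,\beta^{gn},
\]
which is the stated formula in both cases.
\end{proof}

\begin{example}
For $K_4$ we have $\det(A+3I)=48$, so
$\E X_G\sim\frac8{3\sqrt3}(4/3)^{2n}$. For the multigraph $K_2^3$ with two
vertices and three edges, $\det(A'+3I)=3$, so
$\E X_G\sim\frac8{3\sqrt3}\sqrt{\pi n}\,(4/3)^n$.
\end{example}

\section{The second moment}\label{sec:second}

Here we use a classical local limit theorem~\cite{R}. Let $S_n$ be a sum of
$n$ independent copies of a random vector in $\Z^k$ that takes finitely
many values, whose differences generate $\Z^k$. Then, uniformly for
$z\in\Z^k$ with $|z-\E S_n|=O(n^{3/5})$, the probability that $S_n=z$ is
asymptotic to the density at $z$ of the normal law with the mean and
covariance of $S_n$.

\begin{theorem}\label{thm:second}
Let $\rho=(d-1)^{-2}$. For $G$ as in Theorem~\ref{thm:main},
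\[
 \frac{\E X_G^2}{(\E X_G)^2}\to
 J:=\Bigl((1-\rho^2)^{h-g}
 \det\bigl((1+(d-1)\rho^2)I-\rho A\bigr)\Bigr)^{-1/2}.
\]
\end{theorem}

\begin{proof}
Put $p=1/d$. A pair of perfect matchings labels $V_v$ by pairs
$(e,f)\in E_v^2$. Record the numbers of labels in a $d\times d$ table
$k=k^v$, with row sums $a_e$, column sums $b_e$ and diagonal entries $c_e$.
The fiber over $e$ must respect four classes of vertices, of sizes $c_e$,
$a_e-c_e$, $b_e-c_e$ and $n-a_e-b_e+c_e$. Let $N_e$ be the corresponding
multinomial coefficient. As in \eqref{eq:exact},
\[
 \E X_G^2=\sum\prod_v\Omega(k^v),\qquad
 \Omega(k)=\frac{n!}{\prod_{e,f}k_{ef}!}\prod_{e\in E_v}N_e^{-1/2},
\]
where we sum over the families of tables for which both ends of each edge
$e$ give the same $(a_e,b_e,c_e)$.

\emph{Atypical terms.} We reduce to the first moment by a counting version
of the familiar tensorisation argument for entropy inequalities.
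Vandermonde's convolution gives
\[
 N_f=\binom n{a_f}\binom{a_f}{c_f}\binom{n-a_f}{b_f-c_f}
 \ge\binom n{a_f}\prod_{e\in E_v}\binom{a_e}{k_{ef}} .
\]
Hence, writing $k_{e\cdot}$ for row $e$ and setting $\omega_0=1$,
\[
 \Omega(k)\le\omega_n(a_v)\prod_{e\in E_v}\omega_{a_e}(k_{e\cdot})
 =O(\beta^{2n})\exp\Bigl(-\frac{|k-p^2n\one|^2}{144n}\Bigr).
\]
The last step uses Lemma~\ref{lem:bound}, the estimate
$\omega_s^*=O(\beta^s)$, and the identity
$|k-p^2n\one|^2=p|a_v-pn\one|^2+\sum_e|k_{e\cdot}-pa_e\one|^2$.

Let $\tilde c_e=c_e-pa_e-pb_e+p^2n$. Call $(a,b,c)$ \emph{typical} if
$a_e-pn$, $b_e-pn$ and $\tilde c_e$ have absolute value at most $n^{3/5}$
for every $e$. These quantities are linear in $k-p^2n\one$, and there are
only polynomially many tables. So atypical triples contribute
$o(\beta^{2gn})$, which is $o((\E X_G)^2)$ by Theorem~\ref{thm:main}.

\emph{Typical terms.} Form a table from $n$ independent uniform labels in
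$E_v^2$. Let $P$ denote the probability function of $(a_v,b_v,c_v)$, and
$Q$ that of a single triple $(a_e,b_e,c_e)$; we use the same letters for
their marginals. Since
$N_e/\bigl(\binom n{a_e}\binom n{b_e}\bigr)=Q(a_e,b_e,c_e)/(Q(a_e)Q(b_e))$,
the tables with a given $(a,b,c)$ contribute
\begin{equation}\label{eq:ratio}
 \tau(a)\tau(b)\prod_v\frac{P(a_v,b_v,c_v)}{P(a_v)P(b_v)}
 \prod_e\frac{Q(a_e)Q(b_e)}{Q(a_e,b_e,c_e)} .
\end{equation}

The local limit theorem applies to each of these probabilities, once we
drop one redundant coordinate from each of $a_v$ and $b_v$. Only
$P(a_v,b_v,c_v)$ needs comment. If $e,f,f'$ are distinct, the signed
combination of labels $(e,e)-(e,f')-(f,e)+(f,f')$ changes $c_e$ by one and
changes nothing else. Changing one component of a label then gives the
remaining generators.

Now $\tilde c_e$ is the sum, over the $n$ labels $(i,j)$, of
$(\one_{i=e}-p)(\one_{j=e}-p)$. So $\tilde c_v$ is uncorrelated with $a_v$
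and $b_v$, and has covariance matrix $\sigma^2\Sigma$, where
$\sigma^2=np^2(1-p)^2$ and $\Sigma=(1-\rho)I+\rho\one\one^T$. The change of
variables $(a,b,c)\mapsto(a,b,\tilde c)$ preserves volume, so the normal
densities factorise. Thus \eqref{eq:ratio} is asymptotic, uniformly over
typical triples, to
\[
 \tau(a)\tau(b)\,(2\pi\sigma^2)^{-h/2}(\det\Sigma)^{-g/2}
 \exp\bigl(-\tilde c^{\,T}H\tilde c/(2\sigma^2)\bigr),
\]
where $H$ is the symmetric matrix with
$z^THz=\sum_v z_v^T(\Sigma^{-1}-\frac12I)z_v$. The largest eigenvalue of
$\Sigma$ is $\theta=1+(d-1)\rho<2$, so $H$ is positive definite.

For fixed $a$ and $b$, the sum over $c$ is a Riemann sum on a translate of
$\sigma^{-1}\Z^h$, and it converges uniformly in the translate. By
Lemma~\ref{lem:bound}, the sum of $\tau(a)$ over typical $a$ is asymptotic
to $\E X_G$, and likewise for $b$. Hence
$\E X_G^2/(\E X_G)^2\to\bigl((\det\Sigma)^g\det H\bigr)^{-1/2}$.

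Finally, $\det\Sigma=(1-\rho)^{d-1}\theta$ and
$\Sigma^{-1}=(I-\frac\rho\theta\one\one^T)/(1-\rho)$, so
\[
 H=\frac{1+\rho}{1-\rho}\Bigl(I-\frac{\rho}{(1+\rho)\theta}\hA^T\hA\Bigr).
\]
Exchanging $\hA^T\hA$ for $\hA\hA^T=A+dI$ in the determinant gives
\[
 \det H=\Bigl(\frac{1+\rho}{1-\rho}\Bigr)^{h}\,
 \frac{\det\bigl((1+(d-1)\rho^2)I-\rho A\bigr)}{(1+\rho)^g\theta^g}.
\]
Therefore $(\det\Sigma)^g\det H=J^{-2}$.
\end{proof}

\begin{example}
For $K_4$ we get $J=2^{10}\,3^{-3/2}\,5^{-1}\,11^{-3/2}$, and for $K_2^3$ we
get $J=2^5\,3^{-3/2}\,5^{-1}$. Both agree with the computer calculations
of~\cite{GJR}.
\end{example}

\section{Short cycles and the limit law}\label{sec:cycles}

Let $Z_k$ count the $k$-cycles of $L_n(G)$. Let $w_k$ count the rooted,
oriented closed $k$-walks in $G$ in which cyclically consecutive edges are
distinct. Put $\lambda_k=w_k/(2k)$ and $\delta_k=(-1/(d-1))^k$. We omit
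every $k$ with $w_k=0$, since then $Z_k=0$.

\begin{corollary}
Let $G$ be as in Theorem~\ref{thm:main}, and let the $Y_k$ be independent
Poisson variables with means $\lambda_k$. Then
\[
 \frac{X_G}{\E X_G}\overset{\mathrm d}{\longrightarrow}
 \prod_k(1+\delta_k)^{Y_k}e^{-\lambda_k\delta_k}.
\]
\end{corollary}

\begin{proof}
By the small subgraph conditioning theorem \cite[Theorem~9.12 and
Lemma~9.17]{JLR}, it suffices to verify two conditions:
\begin{enumerate}
\item[(i)] $\E X_G^2/(\E X_G)^2\to\exp(\sum_k\lambda_k\delta_k^2)<\infty$;
\item[(ii)] for every finite product $\Pi=\prod_k(Z_k)_{j_k}$ of falling
factorials, $\E\Pi\to\prod_k\lambda_k^{j_k}$ and
$\E(X_G\Pi)/\E X_G\to\prod_k(\lambda_k(1+\delta_k))^{j_k}$.
\end{enumerate}
The Ihara--Bass formula~\cite{B} states that, for $|u|<1/(d-1)$,
\[
 \exp\Bigl(\sum_k\frac{w_ku^k}k\Bigr)
 =(1-u^2)^{g-h}\det\bigl((1+(d-1)u^2)I-uA\bigr)^{-1}.
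\]
Taking $u=\rho$ shows that (i) is Theorem~\ref{thm:second}.

For (ii) we repeat the argument of \cite[Section~5]{GJR}. Each of the $w_k$
walks has $\sim n^k$ potential lifts to a cycle, each present with
probability $\sim n^{-k}$. So $\E Z_k\to\lambda_k$.

The ratio $\E(X_G\Pi)/\E X_G$ is the average of
$\E(\Pi\mid M\subseteq L_n(G))$ over potential perfect matchings $M$,
weighted by their probabilities. Since $\Pi$ is polynomially bounded,
Lemma~\ref{lem:bound} lets us assume that $M$ has $n/d+O(n^{3/5})$ edges in
every fiber. Fix a walk, and mark each step $1$ or $0$ according to whether
its lift is to lie in $M$. A step marked $1$ is determined by its starting
point and is followed by a $0$. The endpoint of a step marked $0$ has
$\sim(d-2)n/d$ choices if the next mark is $0$, and $\sim n/d$ choices if
it is $1$. Each edge marked $0$ is present with probability
$\sim d/((d-1)n)$. Summing over the markings, the expected number of lifts
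tends to
\[
 \operatorname{tr}
 \begin{pmatrix}\frac{d-2}{d-1}&\frac1{d-1}\\[2pt]1&0\end{pmatrix}^{k}
 =1+\delta_k .
\]

In both counts, the contributions of vertex-disjoint cycles multiply
asymptotically. A union of distinct cycles that are not vertex-disjoint has
more edges than vertices, and this remains true after contracting its edges
in $M$. Such unions contribute $O(1/n)$, and (ii) follows.
\end{proof}

\end{document}
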